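\documentclass[a4paper, reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{KitaokaConj}{Kitaoka's Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKPlus}{\mathcal{O}_K^+}
\newcommand{\UK}{\mathcal{U}_K}
\newcommand{\UKPlus}{\mathcal{U}_K^+}
\newcommand{\UKsq}{\mathcal{U}_K^2}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
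\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}

\title[Non-universality of ternary forms over quartic fields]{A short proof of the non-universality of ternary quadratic forms over quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{universal quadratic form, ternary quadratic form, quartic number field, indecomposable, Kitaoka's Conjecture}
\subjclass[2020]{11E12, 11E20, 11R16, 11R80}

\begin{document}

\begin{abstract}
Kramer and Kr\'asensk\'y showed that no totally real quartic field admits a universal ternary classical quadratic form. We give a short proof that uses no tables, no computer and no earlier theorem on universal forms. Its last step, a deformation of the trace, finishes all cases at once. With half a page more, the same proof yields the theorem of Kala, Kominers, Oller and Yatsyna for fields of every degree.
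\end{abstract}

\maketitle

\section{Introduction}

By Lagrange, four squares suffice to represent every positive integer, whereas no positive definite form in three variables over $\Z$ does so. Over a number field, three variables are occasionally enough: Maass \cite{Ma} found that $x^2+y^2+z^2$ represents every totally positive integer of $\Q(\sqrt5)$. Kitaoka expected such examples to be exceptional.

\begin{KitaokaConj}
The totally real number fields over which some ternary classical quadratic form is universal are finite in number.
\end{KitaokaConj}

Here a quadratic form over a totally real field $K$ is \emph{classical} if its Gram matrix has entries in the ring of integers $\OK$. It is \emph{universal} if its values at nonzero integral vectors are exactly the totally positive elements of $\OK$.

Chan--Kim--Raghavan \cite{CKR} showed that the quadratic fields with a universal ternary classical form are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. Fields of odd degree were excluded by Earnest--Khosravani \cite{EK}, and biquadratic fields by Kr\'asensk\'y--Tinkov\'a--Zemkov\'a \cite{KTZ}. Kramer--Kr\'asensk\'y \cite[Thm.~1.1]{KK} then settled degree four.

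\begin{theorem}\label{th:main}
No ternary classical quadratic form over a totally real number field of degree $4$ is universal.
\end{theorem}

Their proof reduces to the case $\sqrt2\in K$ by a theorem of Kala--Kramer--Kr\'asensk\'y \cite{KKK}, which rests on a classification by Kala--Yatsyna \cite{KY}. It continues with the results of \cite{CKR,KTZ}, a study of overlattices and a computer search through $360$ fields. More recently, Kala--Kominers--Oller--Yatsyna \cite{KKOY} proved the conjecture in all degrees. They take the case of unramified $2$ from \cite{KKK}, and likewise the structure of the fields with a nonsquare totally positive unit. They then give two separate concluding arguments, according to whether such a unit exists.

\medskip

This note gives a shorter, self-contained proof of Theorem~\ref{th:main}. In Section~\ref{se:structure}, we show that a universal ternary classical form forces every indecomposable integer to have very small norm and to be of the shape $\alpha=Ay^2$ with $A\in\{1,\frac12,2+\sqrt2\}$. Apart from trivial cases, the two numbers $1+\alpha\pm y$ are then too large to be indecomposable. In Section~\ref{se:quartic}, we tilt the trace until its minimum on the totally positive integers is attained at a second point $\alpha$ besides $1$. For a suitable such $\alpha$, the two numbers can both decompose only if one of them is $1+1$. This is a quadratic equation for $y$ with discriminant $1+4A$, that is,
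\[
5,\qquad 3\qquad\text{or}\qquad(1+2\sqrt2)^2 .
\]
So $\alpha$ lies in one of the three exceptional quadratic fields, and a good choice of the direction of the tilt makes this impossible.

Let us say what is borrowed. Studying indecomposables by unsquaring them and by minimising the trace goes back to Siegel \cite{Si}. The main ideas of Section~\ref{se:structure} are in \cite{KKOY}: representing the determinant by the form itself to obtain sums of two squares, and testing an element $\alpha$ of least trace against $1+\alpha\pm y$. The use of $3\ve$ for a nonsquare unit $\ve$ comes from \cite{KKK}. We prove everything we need, and give more precise attributions along the way. The step that we have not met in earlier work, and the main source of the saving, is the tilting argument of Lemma~\ref{le:tilt}. It replaces the separate treatments of the three cases above.

The degree matters in only one step of Section~\ref{se:structure}. In Section~\ref{se:notes}, which is not needed for Theorem~\ref{th:main}, we remove this restriction.

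\section{Preliminaries}

Throughout, $K$ is a totally real number field of degree $d\geq2$, with embeddings $\sigma_1,\dots,\sigma_d$, norm $\N$ and trace $\Tr$. We write $v_\ip$ for the valuation at a prime ideal $\ip$, and put $\lambda=2+\sqrt2$. A \emph{square} is the square of an element of $\OK$, possibly zero.

\subsection{Algebraic integers}

We write $\alpha\succ\beta$ if $\sigma_i(\alpha)>\sigma_i(\beta)$ for all $i$, and $\alpha\succeq\beta$ if we also allow $\alpha=\beta$. Let $\OKPlus=\{\alpha\in\OK\mid\alpha\succ0\}$ and
\[
\nu(\alpha)=|\N(\alpha)|^{1/d}.
\]
An element of $\OKPlus$ is \emph{decomposable} if it is a sum of two elements of $\OKPlus$, and \emph{indecomposable} otherwise. Every element of $\OKPlus$ is a sum of indecomposables, so these generate the additive group $\OK$. A totally positive divisor of an indecomposable is indecomposable; in particular, $2$ divides no indecomposable. The following facts are well known.

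\begin{lemma}\label{le:small}
Let $\alpha,\beta\in\OKPlus$.
\begin{enumerate}
\item If $\alpha\neq1$, then $\Tr\alpha>d$.
\item We have $\nu(\alpha+\beta)\geq\nu(\alpha)+\nu(\beta)\geq2$, and $\nu(\alpha+\beta)=2$ only if $\alpha=\beta$. In particular, elements of $\OKPlus$ with $\nu<2$ are indecomposable.
\item If $\alpha\preceq3$, then $\alpha$ is $1$, $2$, $3$ or $\bigl(\frac{1\pm\sqrt5}2\bigr)^2$. In particular, if $\alpha\preceq2$, then $\alpha$ is $1$ or $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the inequality of arithmetic and geometric means. Part (b) is H\"older's inequality; if $\nu(\alpha+\beta)=2$, then $\alpha$ and $\beta$ are units and all conjugates of $\alpha/\beta$ coincide. For (c), the conjugates of $t=\alpha(3-\alpha)$ lie in $[0,\frac94]$. Hence those of the algebraic integer $t(t-1)(t-2)$ lie in $(-1,1)$, and so $t\in\{0,1,2\}$.
\end{proof}

\subsection{Signatures and units}

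Let $\UK\supset\UKPlus\supset\UKsq$ be the groups of units, of totally positive units and of squares of units. Dirichlet's theorem gives $|\UK/\UKsq|=2^d$, so the sign vectors of units form a subgroup of index $|\UKPlus/\UKsq|$ in $\{\pm1\}^d$. If this index is $1$, every nonzero integer has a totally positive associate. If it is $2$ and $x,y\neq0$, then at least one of $x$, $y$, $xy$ has such an associate. For the next lemma, compare \cite[Lemma~3.5]{KK} and \cite[Lemma~3.7]{KKOY}.

\begin{lemma}\label{le:units}
Assume that $\UKPlus=\UKsq$.
\begin{enumerate}
\item Every nonunit indecomposable is divisible by a nonsquare indecomposable.
\item If $0<k<v_\ip(2)$, then the minimum of $\nu$ on $\{x\in\OK\mid v_\ip(x)=k\}$ is attained at an indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the given element is a square $x^2$, pass to a totally positive associate of $x$. This divisor is a nonunit indecomposable of smaller norm, so induction applies.

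(b) Take a totally positive minimiser $\gamma$. If $\gamma=a+b$ with $a,b\in\OKPlus$, then $a-b=\gamma-2b$ also has valuation $k$, and $\nu(a-b)<\nu(\gamma)$.
\end{proof}

\subsection{Squares modulo \texorpdfstring{$2$}{2}}

Let $\ip$ be a prime ideal with $\ip^2\mid2$. Since $r^2+s^2\equiv(r+s)^2\pmod2$,
\begin{equation}\label{eq:parity}
v_\ip(r^2+s^2)\ \text{ is even or at least }\ v_\ip(2)\qquad\text{for all } r,s\in\OK .
\end{equation}
For the same reason, the integers congruent to a square modulo $\ip^2$ form a subring $S_\ip$ of $\OK$. It contains $\ip^2$ and no element of valuation $1$, so $\OKPlus\setminus S_\ip$ is not empty. We call the elements of least trace in this set \emph{$\ip$-minimal}. They are not squares, and they are indecomposable because one summand of any decomposition would lie outside $S_\ip$.

\section{Fields with a universal ternary form}\label{se:structure}

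In this section, we assume that $K$ admits a universal ternary classical quadratic form. Our aim is to determine its indecomposables (Proposition~\ref{pr:indec}).

\subsection{Sums of squares}

Call $\alpha\in\OKPlus$ \emph{bare} if $x^2\preceq\alpha$ with $x\in\OK$ implies $x=0$. Every nonsquare indecomposable is bare. The form enters the proof only through the next proposition, a variant of \cite[Lemma~4.2 and Prop.~4.4]{KKOY}; see also \cite[Thm.~1.2 and Prop.~3.3]{KKK}.

\begin{proposition}\label{pr:twosquares}
Let $\alpha,\beta$ be bare.
\begin{enumerate}
\item The product $\alpha\beta$ is a sum of two squares. If $\UKPlus\neq\UKsq$, it is a square.
\item If $\sqrt2\notin K$, then $2\alpha$ is a sum of two squares.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the universal form, $B$ its bilinear form, so that $B(\vv,\vv)=Q(\vv)$, and $\Delta\in\OKPlus$ its Gram determinant. If $\ve\in\UKPlus\setminus\UKsq$, then $\ve Q$ is also universal and classical, with determinant $\ve^3\Delta$. So when $\UKPlus\neq\UKsq$, we may assume that $\Delta$ is not a square.

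Choose $\e$ with $Q(\e)=1$. As $Q$ is classical, $\OK^3=\OK\e\perp M$, where $M$ is the orthogonal complement of $\e$. For $\vv,\vw\in M$, put $[\vv,\vw]=\det(\e,\vv,\vw)\in\OK$. Computing the Gram determinant of $\e,\vv,\vw$ gives
\begin{equation}\label{eq:gram}
Q(\vv)Q(\vw)=B(\vv,\vw)^2+\Delta[\vv,\vw]^2 .
\end{equation}
By universality, $\Delta=c^2+Q(\f)$ with $c\in\OK$ and $\f\in M$. Since $Q(\f)\preceq\Delta$, identity \eqref{eq:gram} yields
\begin{equation}\label{eq:bound}
[\vv,\f]^2\preceq Q(\vv)\qquad\text{for all }\vv\in M.
\end{equation}
As $\alpha$ and $\beta$ are bare, $\alpha=Q(\vv)$ and $\beta=Q(\vw)$ with $\vv,\vw\in M$, and \eqref{eq:bound} gives $[\vv,\f]=[\vw,\f]=0$.

(a) If $\f\neq0$, then $\vv,\vw\in K\f$, so $\alpha\beta=B(\vv,\vw)^2$. If $\f=0$, then $\Delta=c^2$, so $\UKPlus=\UKsq$ and \eqref{eq:gram} writes $\alpha\beta$ as a sum of two squares.

(b) Representing the nonsquare $2$ and using Lemma~\ref{le:small}(c), we find $\g\in M$ with $Q(\g)\in\{1,2\}$.

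Let $Q(\g)=1$. By \eqref{eq:gram}, every element of $\OKPlus$ is $x^2+y^2+\Delta z^2$ with $x,y,z\in\OK$. In particular, $\alpha$ is $\Delta$ times a square. In such an expression for $2\Delta$ we have $z^2\preceq2$, so $z^2\in\{0,1\}$. Thus $2\Delta$ equals $x^2+y^2$ or $2(x^2+y^2)=(x+y)^2+(x-y)^2$, and the claim follows.

Let $Q(\g)=2$. Then $2\alpha=B(\vv,\g)^2+\Delta[\vv,\g]^2$, which proves the claim if $\f=0$ or $\g\in K\f$. Otherwise $[\g,\f]^2=1$ by \eqref{eq:bound}, so $\e,\g,\f$ is a basis of $\OK^3$ and $\vv\in\OK\f$. Now \eqref{eq:gram} reads $2Q(\f)=B(\g,\f)^2+\Delta$, that is, $Q(\f)=B(\g,\f)^2+c^2$. Then $\alpha$ is a sum of two squares, which is impossible for a bare element.
\end{proof}

\begin{corollary}[{cf.\ \cite[Thm.~3.1(c)]{KKK}, \cite[Prop.~4.3]{KKOY}}]\label{co:two}
\leavevmode
\begin{enumerate}
\item If $\ve\in\UKPlus\setminus\UKsq$, then every indecomposable is $x^2$ or $\ve x^2$ with $x\in\OK$. In particular, $|\UKPlus/\UKsq|=2$.
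\item If $\UKPlus=\UKsq$ and $\ip^2\mid2$, then every nonsquare indecomposable lies in $\ip$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pr:twosquares}(a). For (a), take $\beta=\ve$. For (b), take an indecomposable $\beta$ with $v_\ip(\beta)=1$, which exists by Lemma~\ref{le:units}(b), and use \eqref{eq:parity}.
\end{proof}

\subsection{Ramification of \texorpdfstring{$2$}{2}}

The next lemma and case (1) of the proposition after it follow \cite[Lemmas~3.5, 3.6 and~5.1]{KKOY}. Case (2) is adapted from \cite[Section~3]{KKK}.

\begin{lemma}\label{le:minimal}
Let $\ip^2\mid2$, let $\alpha$ be $\ip$-minimal, and let $\rho\in\OKPlus$ with $\rho\prec4$. Then $\rho\alpha$ is not the square of an element of $\ip^2$.
\end{lemma}

\begin{proof}
Suppose that $\rho\alpha=y^2$ with $y\in\ip^2$, and put $\beta_\pm=1+\alpha\pm y\succ(1\pm y/2)^2$. Modulo $\ip^2$, we have $\beta_\pm\equiv1+\alpha$ and $\alpha\beta_\pm\equiv\alpha+\alpha^2$, so none of these numbers lies in $S_\ip$. Thus $\beta_\pm$ are not squares, and by Proposition~\ref{pr:twosquares}(a) they are not bare. Hence both are decomposable.

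In a decomposition of $\beta_\pm$, one summand lies outside $S_\ip$. So $\Tr\beta_\pm\geq\Tr\alpha+d$, with equality only if the other summand is $1$. As $\beta_++\beta_-=2\alpha+2$, equality holds for both signs, and $\alpha\pm y\succ0$. Multiplying gives $\alpha(\alpha-\rho)\succ0$. Then $\alpha=\rho+(\alpha-\rho)$ is decomposable, a contradiction.
\end{proof}

\begin{proposition}\label{pr:cubefree}
If $d=4$, then $v_\ip(2)\leq2$ for every prime ideal $\ip$.
\end{proposition}

\begin{proof}
Suppose that $\ip^3\mid2$.

(1) \emph{Let $\sqrt2\notin K$.} Take a $\ip$-minimal $\alpha$, write $2\alpha=r^2+s^2$ by Proposition~\ref{pr:twosquares}(b), and put $y=r+s$. Then $2\mid y^2$, so $y\in\ip^2$ and $rs=ry-r^2\in S_\ip$. Therefore both numbers $\alpha\pm rs=(r\pm s)^2/2$ lie in $\OKPlus\setminus S_\ip$. Their mean is $\alpha$, so both are $\ip$-minimal. For $y^2/2$, this contradicts Lemma~\ref{le:minimal} with $\rho=2$.

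(2) \emph{Let $\sqrt2\in K$ and $\ve\in\UKPlus\setminus\UKsq$.} As the indecomposables generate $\OK$, Corollary~\ref{co:two}(a) shows that $\ve\notin S_\ip$. So $3\ve\equiv\ve\pmod{\ip^2}$ is not a square. It follows that $3\ve$ is bare: if $0\prec x^2\preceq3\ve$, then $x^2/\ve$ is $3$ or a square by Lemma~\ref{le:small}(c), and neither is possible. By Proposition~\ref{pr:twosquares}(a), $3\ve\cdot\ve$ is a square, so $\sqrt3\in K$. Now $3+\sqrt6\in\OKPlus$ has norm $9$, so it is indecomposable, and Corollary~\ref{co:two}(a) provides an integer of norm $\pm3$. This is impossible, because $3$ is inert in $\Q(\sqrt2)$.

(3) \emph{Let $\sqrt2\in K$ and $\UKPlus=\UKsq$.} As $v_\ip(2)$ is even, $2\OK=\ip^4$ and $|\OK/\ip|=2$. The element $\lambda$ is indecomposable, since $\nu(\lambda)=\sqrt2$. Its product with an indecomposable of valuation $1$ has valuation $3$. By \eqref{eq:parity} and Proposition~\ref{pr:twosquares}(a), $\lambda$ must be a square $\theta^2$. Let $\mu$ be a totally positive associate of $1+2\theta$; its norm is $(-7-4\sqrt2)(-7+4\sqrt2)=17$. It is a nonsquare outside $\ip$, so it is decomposable by Corollary~\ref{co:two}(b). As $17^{1/4}<1+2^{1/4}$, both summands are units. They are congruent to $1$ modulo $\ip$, so $\mu\in\ip$, a contradiction.
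\end{proof}

\subsection{Indecomposable elements}

\begin{proposition}\label{pr:indec}
Assume that $v_\ip(2)\leq2$ for every prime ideal $\ip$.
\begin{enumerate}
\item If $\sqrt2\in K$, then every indecomposable lies in $\UKsq\cup\lambda\,\UKsq$.
\item If $\sqrt2\notin K$, then every indecomposable is a unit of the form $y^2$ or $y^2/2$ with $y\in\OK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) \emph{Let $\sqrt2\in K$.} The ideal $\lambda\OK=\sqrt2\OK$ is a product of distinct primes, so $\lambda$ is a nonsquare indecomposable. If $\alpha$ is any nonsquare indecomposable, then $\lambda\alpha=r^2+s^2\equiv(r+s)^2\pmod{\lambda^2}$ for some $r,s\in\OK$. Hence $\lambda\mid r+s$, and then $\lambda\mid\alpha$. In particular, $\UKPlus=\UKsq$. By Lemma~\ref{le:units}(a), $\lambda$ divides every nonunit indecomposable $\alpha$. The quotient $\alpha/\lambda$ is indecomposable, and it is a unit because $2\nmid\alpha$.

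(2) \emph{Let $\sqrt2\notin K$ and $\ve\in\UKPlus\setminus\UKsq$.} Write $2\ve=r^2+s^2$. By Lemma~\ref{le:small}(c), $r^2/\ve\in\{0,2\}$, so $2\ve=u^2$ for some $u\in\OK$. Thus every indecomposable is $x^2$ or $\ve x^2=(ux)^2/2$, and it generates the square of an ideal. On the other hand, $u\OK$ is a product of distinct primes and $\nu(u)=\sqrt2$. So $u$ has no totally positive associate.

Suppose that $\alpha\in x^2\,\UKPlus$ is a nonunit indecomposable of least norm. By minimality, $x$ has no totally positive associate either. Hence $ux$ has one, say $y$, and $y^2/2\in\alpha\,\UKPlus$ is indecomposable. Then $y$ is indecomposable too, as in \cite[Lemma~3.2]{KKOY}: a decomposition $y=a+b$ would give $y^2/2\succ ab$. So $ux\OK$ is the square of an ideal. This forces $u\mid x$ and $2\mid\alpha$, a contradiction.

(3) \emph{Let $\sqrt2\notin K$ and $\UKPlus=\UKsq$.} Suppose first that $v_\ip(2)=2$ for some $\ip$. Take the indecomposable $\gamma$ given by Lemma~\ref{le:units}(b) for $k=1$, write $2\gamma=r^2+s^2$, and put $y=r+s$, $z=r-s$. Changing the sign of $s$, we may assume that $\nu(y)\leq\nu(z)$. As $y^2/2=\gamma+rs$ is integral, $y\in\ip$. If $y$ were in $\ip^2$, then $\gamma=y^2/2-ry+r^2$ would lie in $S_\ip$. So $v_\ip(y)=1$. From $2\gamma=y^2/2+z^2/2$ and the choice of $\gamma$, we get
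\[
\nu(y)^2/2\leq\nu(\gamma)\leq\nu(y).
\]
Hence $\nu(y)\leq2$ and $\nu(y^2/2)\leq2$. Since $y^2/2\notin\ip$, Lemma~\ref{le:small}(b) shows that $y^2/2$ is indecomposable. It is not a square, contrary to Corollary~\ref{co:two}(b).

So $2$ is unramified. For a bare $\alpha$, the equality $2\alpha=r^2+s^2$ now gives $2\mid r\pm s$ and $\alpha=\bigl(\frac{r+s}2\bigr)^2+\bigl(\frac{r-s}2\bigr)^2$, which is absurd. Thus all indecomposables are squares, and by Lemma~\ref{le:units}(a) they are units.
\end{proof}

\section{Kitaoka's conjecture in degree four}\label{se:quartic}

\subsection{Tilting the trace}

The following lemma involves no quadratic form. Geometrically, it finds a neighbour of $1$ on the boundary of the convex hull of $\OKPlus$, the \emph{sail} studied in \cite{KM}.

\begin{lemma}\label{le:tilt}
Let $W\subsetneq K$ be a $\Q$-subspace containing $1$. There is an indecomposable $\alpha\notin W$ with the following property: if $y\in\OK\setminus\{0\}$ and both $1+\alpha+y$ and $1+\alpha-y$ are decomposable elements of $\OKPlus$, then $\alpha-1=\pm y$.
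\end{lemma}

\begin{proof}
Choose a nonzero $\delta\in K$ with $\Tr(\delta W)=0$. As $\Tr\delta=0$, the largest conjugate of $\delta$, say $\sigma_1(\delta)$, is positive. For $0\leq s\leq s_0=1/\sigma_1(\delta)$, put
\[
T_s(x)=\Tr x-s\Tr(\delta x)=\sum_{i=1}^d\bigl(1-s\,\sigma_i(\delta)\bigr)\sigma_i(x).
\]
Each $T_s$ agrees with $\Tr$ on $W$. Its weights are positive for $s<s_0$, and the first one vanishes for $s=s_0$.

By Dirichlet's theorem, there are $\eta\in\UKsq$ with $\sigma_2(\eta),\dots,\sigma_d(\eta)$ arbitrarily small. So $T_{s_0}(\eta)<d$ for some $\eta$, and then $T_{s_1}(\eta)<d$ for some $s_1\in(0,s_0)$. The set of $x\in\OKPlus\setminus\{1\}$ with $T_{s_1}(x)\leq d$ is therefore nonempty and finite. For every $x\in\OKPlus\setminus\{1\}$, the function $s\mapsto T_s(x)$ is affine and exceeds $d$ at $s=0$. Hence there is a least $s\in(0,s_1]$ at which one of these functions takes the value $d$. For this $s$, the map $T=T_s$ satisfies $T\geq d=T(1)$ on $\OKPlus$, and
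\[
P=\{x\in\OKPlus\setminus\{1\}\mid T(x)=d\}
\]
is finite and nonempty. Its elements are indecomposable, and they lie outside $W$ by Lemma~\ref{le:small}(a). Let $\alpha\in P$ be the element for which $(\Tr\alpha,\sigma_1(\alpha))$ is lexicographically least.

Suppose that $1+\alpha\pm y=a_\pm+b_\pm$ with $a_\pm,b_\pm\in\OKPlus$, so that
\[
a_++b_++a_-+b_-=2+2\alpha .
\]
Applying $T$, we see that all four summands lie in $P\cup\{1\}$. Applying $\Tr$, we see that at most two of them lie in $P$. If each decomposition contained one of these, then both $\alpha+y$ and $\alpha-y$ would lie in $P$. This contradicts the choice of $\alpha$, since $y\neq0$. So one of the decompositions is $1+1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the quartic field $K$ admits a universal ternary classical form. Let $W$ be the $\Q$-span of $\{1,\sqrt2,\sqrt3,\sqrt5\}\cap K$. At most two of the three roots lie in $K$, so $W\neq K$. Take $\alpha\notin W$ from Lemma~\ref{le:tilt}. By Propositions~\ref{pr:cubefree} and~\ref{pr:indec}, all indecomposables have $\nu\leq\sqrt2$, and
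\[
\alpha=Ay^2\qquad\text{with } y\in\OK,\quad A\in\{1,\tfrac12,\lambda\}\cap K,
\]
where $A=\frac12$ is needed only when all indecomposables are units. Since $\alpha\notin W$, we have $y\notin\Q$. The integers $\beta_\pm=1+\alpha\pm y$ satisfy
\[
2\beta_\pm=1+(1\pm y)^2+(2A-1)y^2 .
\]
If $A=1$ or $A=\lambda$, the right side is a sum of three elements of $\OKPlus$, so $\nu(\beta_\pm)\geq\frac32>\sqrt2$. If $A=\frac12$, it is a sum of two distinct elements of $\OKPlus$, so $\nu(\beta_\pm)>1$. In every case, $\beta_+$ and $\beta_-$ are decomposable.

Lemma~\ref{le:tilt} now gives $Ay^2\mp y-1=0$. For $A=1,\frac12,\lambda$, the discriminant $1+4A$ equals $5$, $3$, $(1+2\sqrt2)^2$, respectively. So $y$ and $\alpha$ lie in $\Q(\sqrt5)$, $\Q(\sqrt3)$ or $\Q(\sqrt2)$. Hence $\alpha\in W$, a contradiction.
\end{proof}

\section{Notes on fields of arbitrary degree}\label{se:notes}

To allow a direct comparison with \cite{KKOY}, we show that the same proof gives the non-existence statement of their main theorem.

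\begin{theorem}[{\cite[Thm.~1.2]{KKOY}}]
If a totally real field $K\neq\Q$ admits a universal ternary classical quadratic form, then $K$ is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$.
\end{theorem}

\begin{proof}
If $K$ contains exactly $j$ of $\sqrt2,\sqrt3,\sqrt5$, then $\dim W=j+1$ and $d\geq2^j$. So $W=K$ only for the three listed fields, and it suffices to extend Proposition~\ref{pr:cubefree} to all $d$. Case (1) of its proof did not use the degree. Assume therefore that $\sqrt2\in K$, choose $\ip$ with the even number $e=v_\ip(2)$ maximal, and suppose that $e\geq4$.

\emph{Let $\UKPlus\neq\UKsq$.} As in case (2), $\sqrt3\in K$. We conclude by a descent as in \cite[Section~3]{KKK}. Fix a prime ideal $\iq$ dividing $3+\sqrt6$. Among the $\alpha\in\OKPlus\cap\iq$ with $\nu(\alpha)<2$, choose one with $v_\iq(\alpha)$ least. By Corollary~\ref{co:two}(a), $\alpha\in x^2\,\UKPlus$ for some $x\in\OK$. Let $w$ be a nonunit divisor of $\sqrt2$ with $\nu(w)$ least. By the same corollary, $w$ has no totally positive associate. So $x$ or $xw$ has one. This associate has $\nu<2$ and $\iq$-valuation $v_\iq(\alpha)/2$, a contradiction.

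\emph{Let $\UKPlus=\UKsq$.} For $0<k<e$, let $\gamma_k$ be the indecomposable from Lemma~\ref{le:units}(b), and put $\gamma=\gamma_1$. If $k$ is even, then $\gamma\gamma_k$ has odd valuation below $e$. So $\gamma_k$ is a square by \eqref{eq:parity} and Proposition~\ref{pr:twosquares}(a), and hence $\nu(\gamma_k)=\nu(\gamma_{k/2})^2$. Taking for $k$ the power of $2$ in $[e/2,e)$, we get
\[
\nu(\gamma)^k=\nu(\gamma_k)\leq\nu\bigl(\sqrt2\,\gamma^{k-e/2}\bigr),\qquad\text{that is,}\qquad\nu(\gamma^e)\leq2 .
\]
By Corollary~\ref{co:two}(b), every prime above $2$ divides $\gamma$, so $2\mid\gamma^e$. Therefore $\gamma^e\OK=2\OK$, and $\gamma\OK$ is the product of the primes above $2$. By the same corollary and Lemma~\ref{le:units}(a), $\gamma$ divides every nonunit indecomposable. So every indecomposable lies in $\gamma^i\,\UKsq$ for some $i\geq0$. In particular, $\lambda\in\gamma^{e/2}\,\UKsq$, and a $\ip$-minimal $\alpha$ lies in $\gamma\,\UKsq$.

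If $e/2$ is odd, then $\lambda\alpha$ is the square of an element of $\ip^2$, contrary to Lemma~\ref{le:minimal}. If $e/2$ is even, then $\lambda=\theta^2$. A totally positive associate $\mu$ of $1+2\theta$ is coprime to $2$ and has $\nu(\mu)=17^{1/4}<3$, so it is a sum of exactly two indecomposables. One of these divides the other, so $1+t\mid\mu$ for some $t\in\OKPlus\setminus\{1\}$. But $(1+t)^2=(1-t)^2+4t$ then gives $\nu(\mu)^2\geq5>\sqrt{17}$, a contradiction.
\end{proof}

\begin{thebibliography}{KKOY}

\bibitem[CKR]{CKR} W.~K. Chan, M.-H. Kim and S. Raghavan, \emph{Ternary universal integral quadratic forms over real quadratic fields}, Japan. J. Math. \textbf{22} (1996), 263--273.

\bibitem[EK]{EK} A.~G. Earnest and A. Khosravani, \emph{Universal positive quaternary quadratic lattices over totally real number fields}, Mathematika \textbf{44} (1997), 342--347.

\bibitem[KKOY]{KKOY} V. Kala, S.~D. Kominers, M. Oller and P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

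\bibitem[KKK]{KKK} V. Kala, K. Kramer and J. Kr\'asensk\'y, \emph{Kitaoka's Conjecture and sums of squares}, arXiv:2510.19545.

\bibitem[KM]{KM} V. Kala and S.~H. Man, \emph{Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem[KY]{KY} V. Kala and P. Yatsyna, \emph{Even better sums of squares over quintic and cyclotomic fields}, arXiv:2402.03850.

\bibitem[KK]{KK} K. Kramer and J. Kr\'asensk\'y, \emph{Non-universality of ternary quadratic forms over fields containing $\sqrt2$}, arXiv:2601.15568.

\bibitem[KTZ]{KTZ} J. Kr\'asensk\'y, M. Tinkov\'a and K. Zemkov\'a, \emph{There are no universal ternary quadratic forms over biquadratic fields}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 861--912.

\bibitem[Ma]{Ma} H. Maass, \emph{\"Uber die Darstellung total positiver Zahlen des K\"orpers $R(\sqrt5)$ als Summe von drei Quadraten}, Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941), 185--191.

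\bibitem[Si]{Si} C.~L. Siegel, \emph{Sums of $m$th powers of algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 313--339.

\end{thebibliography}

\end{document}
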